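\documentclass{epl2}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\kbar{\bar{k}}
\def\fs{f^\star}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Var{\operatorname{Var}}
\def\Bin{\operatorname{Bin}}

\title{The Phase Diagram of Quorum Percolation for Arbitrary Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{In quorum percolation a neuron fires once $m$ of its inputs have fired, and the response of a random network to a stimulus can jump. We determine how the jumps depend on $m$ for every in--degree distribution of finite mean. As $m$ grows, a jump shrinks, splits or disappears, but jumps never merge and new ones never arise. They form a finite rooted plane tree, and every such tree occurs. In particular, a critical quorum $m_c$ always exists, and the largest jump decreases strictly up to it. For mean $\kbar$ and standard deviation $\sigma$ we prove $\kbar-\sqrt3\,\sigma-10\le m_c\le\kbar+\sigma^{4/3}+1$, where neither $\sqrt3$ nor $4/3$ can be improved. For gaussian connectivity we obtain $m_c$ in closed form, up to a bounded error.}

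\begin{document}

\maketitle

The wiring of a large network is often harder to observe than its collective response. Neural cultures are an example. Their synapses are too numerous to trace, but one can weaken them chemically, stimulate the culture, and record how many neurons fire together \cite{Breskin,Soriano}. Connectivity is then inferred from the point at which the collective response is lost. For such an inference one needs to know which features of the response hold for every network, and which depend on an assumed distribution of connections.

Cohen \emph{et al.} \cite{Cohen} described these experiments by quorum percolation (QP), in which firing requires $m$ active inputs. They solved the model graphically for a gaussian in--degree distribution. The response has one jump, identified with the giant $m$--connected component. Its size $g(m)$ decreases with $m$ and vanishes beyond a critical quorum $m_c$, which serves to measure the mean connectivity $\kbar$. They left open the behavior for other distributions. In this work we settle its qualitative form for all distributions of finite mean, and find sharp limits on what $m_c$ says about $\kbar$.

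QP is a directed form of bootstrap percolation \cite{Chalupa}. Amini \cite{Amini} proved its fixed point equation for random graphs with given degrees. The end point of the discontinuous transition is known explicitly for Poisson degrees \cite{JLTV}, and was studied for complex networks in \cite{Baxter}. For gaussian degrees, $m_c$ and the critical behavior were examined numerically and by normal forms \cite{Renault,Metens,Fardet}. Several transitions can occur, as shown for the $k$--core by Janson \cite{Janson} and for random thresholds by Parisi and Sellitto \cite{Parisi}. For general distributions, Bollob\'as \emph{et al.} \cite{BGHJP} bounded the stimulus needed for complete activation at fixed $m$. To our knowledge, no earlier result relates the jumps at different quorums for a general distribution, or even shows that jumps cannot vanish at one quorum and return at a higher one.

\section{Model}
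We use the model of \cite{Cohen}. The in--degree $K$ has distribution $p_k$, generating function $J$ and finite mean $\kbar$. We exclude the degenerate case $p_1=1$. Each neuron is ignited externally with probability $f<1$. If its inputs fire independently with probability $x$, it receives a quorum with probability $\Psi_m(x)=\P[\Bin(K,x)\ge m]$. The response $\Phi_m(f)$ is the least solution in $[0,1]$ of
\begin{equation}
\Phi=f+(1-f)\Psi_m(\Phi). \label{fix}
\end{equation}
Its meaning is given by Theorem 1 of \cite{Amini}. Take a directed configuration model whose empirical degree distribution converges, together with its mean, to one with independent in-- and out--degrees. Then the expected fraction of firing neurons tends to $\Phi_m(f)$, unless $\Phi_m(f)<1$ is a local minimum of $f+(1-f)\Psi_m(x)-x$. This exception occurs only at discontinuities of $\Phi_m$. All our results are statements about $\Phi_m$.

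Throughout, $n=m-1$. For $0\le x<1$ put
\begin{equation}
R_m(x)=\frac{1-\Psi_m(x)}{1-x},\qquad h_m(x)=(1-x)\Psi_m'(x),
\end{equation}
\begin{equation}
D_m(x)=(1-x)^2R_m'(x)=1-\Psi_m(x)-h_m(x).
\end{equation}
A point $x<1$ solves (\ref{fix}) exactly when $R_m(x)=1/(1-f)$. Since $R_m(0)=1$, the response is the first point where $R_m$ reaches this level, and equals $1$ if there is none.

The discontinuities of $\Phi_m$ are therefore the maximal open intervals $(\Phi^-,\Phi^+)$ on which the running maximum $\bar R_m(x)=\max_{[0,x]}R_m$ is constant. We call such an interval a \emph{jump}. Its \emph{stimulus} $f$ is given by $\bar R_m=1/(1-f)$, and its \emph{size} is $\Phi^+-\Phi^-$. Its \emph{window} is the interval $(\Psi_m(\Phi^-),\Psi_m(\Phi^+))$ skipped by the fraction of neurons that have a quorum. Both ends of a jump solve (\ref{fix}), so
\begin{equation}
\text{size}=(1-f)\times\text{length of the window}. \label{size}
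\end{equation}
The function $R_m$ is analytic and not constant. Hence there is a jump at quorum $m$ if and only if $D_m<0$ somewhere.

For $m=1$, $R_1(1-y)=J(y)/y$ is convex in $y$, and $R_1'(0)=1-\kbar$. There is no jump if $\kbar\le1$. If $\kbar>1$ there is exactly one, at $f=0$, and it is the giant component of ordinary percolation.

For $m\ge2$ we have
\begin{equation}
\Psi_m'(x)=\sum_{k\ge m}p_k\,k\binom{k-1}{n}x^n(1-x)^{k-m}. \label{deriv}
\end{equation}
By dominated convergence $D_m(x)\to1$ as $x\to0$. As $D_m$ is analytic on $(0,1]$, there are finitely many jumps. Each has $f>0$ and starts where $D_m$ changes from positive to negative. Moreover $\Psi_m+h_m\le\sum_{k\ge m}(k+1)p_k$, so there are no jumps for large $m$.

Let $m_c$ be the largest quorum with a jump, or $0$ if there is none. Let $g(m)$ be the largest size, and $\fs(m)$ the smallest stimulus, of a jump at quorum $m$.

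\section{Nesting}
Raising $m$ lowers $\Psi_m$, but jumps are governed by its slope, which may rise or fall at a given $x$. The slopes become ordered when they are compared at equal values of $\Psi$.

\begin{lemma}
Let $m\ge1$ and $\P(K>m)>0$. If $0<x,x'<1$ and $\Psi_m(x)=\Psi_{m+1}(x')$, then $h_m(x)>h_{m+1}(x')$.
\end{lemma}

In statistical terms, consecutive order statistics of $K$ exponential variables increase in the dispersive order \cite{Shaked}. For constant $K$ this follows from log--concavity \cite{Lewis}. Mixing destroys log--concavity, and the point of the lemma is that the order survives for every law of $K$.

\begin{proof}
Let $G=J^{(m)}/(m-1)!$, a power series with nonnegative coefficients. Then
\[
\Psi_m'(u)=u^{m-1}G(1-u),\qquad \Psi_{m+1}'(u)=\frac{u^m}{m}G'(1-u),
\]
and $\Psi_m(u)-\Psi_{m+1}(u)=u^mG(1-u)/m$. Put $y'=1-x'$. The hypothesis becomes
\begin{equation}
\int_x^{x'}u^{m-1}G(1-u)\,du=\frac{x'^m}{m}G(y'), \label{hyp}
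\end{equation}
so $x<x'$. Substitute $1-u=y'e^\tau$, where $0\le\tau\le\tau_0$ and $y'e^{\tau_0}=1-x$. Define
\[
W(\tau)=\frac{(1-y'e^\tau)^m}{m},\qquad \omega=-W',\qquad \chi(\tau)=\log\frac{G(y'e^\tau)}{G(y')}.
\]
The function $\chi$ is convex, being the logarithm of a nonnegative combination of exponentials, and $\chi(0)=0$. Equation (\ref{hyp}) reads $\int_0^{\tau_0}\omega e^{\chi}\,d\tau=W(0)$. Also
\begin{equation}
h_m(x)=G(y')\,\omega(\tau_0)e^{\chi(\tau_0)},\qquad h_{m+1}(x')=G(y')\,W(0)\chi'(0). \label{hh}
\end{equation}

Choose $\kappa$ so that $\int_0^{\tau_0}\omega e^{\kappa\tau}d\tau=W(0)$. Since $\int_0^{\tau_0}\omega\,d\tau<W(0)$, we have $\kappa>0$. The convex function $\chi(\tau)-\kappa\tau$ vanishes at $0$. It also vanishes inside $(0,\tau_0)$, because the two integrals agree. Therefore
\begin{equation}
\chi'(0)\le\kappa,\qquad \chi(\tau_0)\ge\kappa\tau_0. \label{cross}
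\end{equation}

Let $I=\int_0^{\tau_0}We^{\kappa\tau}d\tau$. Integrating the definition of $\kappa$ by parts gives $W(\tau_0)e^{\kappa\tau_0}=\kappa I$. The ratio $\omega/W=my'e^\tau/(1-y'e^\tau)$ increases strictly, so
\[
W(0)=\int_0^{\tau_0}\omega e^{\kappa\tau}d\tau<\frac{\omega(\tau_0)}{W(\tau_0)}\,I=\frac{\omega(\tau_0)e^{\kappa\tau_0}}{\kappa}.
\]
With (\ref{cross}) this gives $W(0)\chi'(0)<\omega(\tau_0)e^{\chi(\tau_0)}$, and (\ref{hh}) completes the proof.
\end{proof}

The lemma organizes the whole phase diagram.

\begin{theorem}\label{nest}
The window of each jump at quorum $m+1$ lies inside the window of exactly one jump at quorum $m$, its parent. The parent has a strictly smaller stimulus, and its size strictly exceeds the total size of its children.

Consequently there are no jumps if $\kbar\le1$. If $\kbar>1$, the jumps, ordered by stimulus at each quorum, form a finite rooted plane tree whose root is the ordinary giant component. Jumps occur exactly for $1\le m\le m_c$. On this range $g(m)$ decreases strictly and $\fs(m)$ increases strictly.
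\end{theorem}

\begin{proof}
We may assume $\P(K>m)>0$, since otherwise there is no jump at $m+1$. For $0\le q<\P(K\ge m)$ put $x_m(q)=\Psi_m^{-1}(q)$ and $\ell_m(q)=\log R_m(x_m(q))$. Then $\ell_m(0)=0$ and
\[
\ell_m'(q)=\frac1{h_m(x_m(q))}-\frac1{1-q}.
\]
By the lemma, $\ell_{m+1}-\ell_m$ increases strictly from $0$. The windows at quorum $m$ are the maximal open intervals on which the running maximum $\bar\ell_m$ is constant, and there $\bar\ell_m=-\log(1-f)$.

Let $(u,v)$ be a window at quorum $m+1$. For $u<q<v$ we have $\ell_{m+1}(q)\le\ell_{m+1}(u)$, and hence $\ell_m(q)<\ell_m(u)$. Thus $\bar\ell_m$ is constant on $(u,v)$, which lies in a single window at quorum $m$.

Write $\bar\ell_m(u)=\ell_m(u_0)$ with $u_0\le u$. Then
\[
\ell_m(u_0)\le\ell_{m+1}(u_0)\le\ell_{m+1}(u).
\]
The first inequality is strict if $u_0>0$. The second is strict if $u_0=0$, because the child has a positive stimulus. So the parent has the smaller stimulus.

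The windows of the children are disjoint, and (\ref{size}) gives the inequality between sizes. The remaining statements follow from the description of $m=1$ and the finiteness shown above.
\end{proof}

\section{Number of Jumps}
Whether the tree branches can be bounded directly from $p_k$. Define
\begin{equation}
a_k=k(k-1)p_k,\qquad b_k=kp_k+\P(K<k),\qquad M_k=1+\frac{a_k}{b_k},
\end{equation}
with $M_k=1$ if $b_k=0$. Let $M=\sup_kM_k$. Note that $M_k\le k$ for $k\ge1$. A \emph{run} of a set of integers is a maximal block of consecutive elements.

\begin{theorem}\label{count}
For $m\ge2$, the number of jumps is at most the number of runs of $\{k:M_k>m\}$. In particular $m_c<M$. If $a_k$ is unimodal, with mode $k_*$, then $M=M_{k_*}$ and there is exactly one jump for each $1\le m\le m_c$.
\end{theorem}

\begin{proof}
Let $T$ be the time of the $n$th success in independent trials of success probability $x$, so that
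\[
\P(T=k)=\binom{k-1}{n-1}x^n(1-x)^{k-n}.
\]
Take $T$ independent of $K$. Splitting $\{\Bin(K,x)\le n\}$ into fewer than $n$ and exactly $n$ successes gives
\[
1-\Psi_m(x)=\P(K<T)+\frac1n\E[Tp_T].
\]
From (\ref{deriv}) we get
\begin{equation}
nh_m(x)=\E[T(T-n)p_T],\qquad n\Psi_m'(x)=\E[a_{T+1}]. \label{slope}
\end{equation}
Hence
\begin{equation}
nD_m(x)=\E[w_T],\qquad w_k=n\P(K<k)-k(k-m)p_k=b_k(m-M_k). \label{rep}
\end{equation}

So $x^{-n}D_m(x)$ is a power series in $1-x$ whose coefficients have the signs of the $w_k$, $k\ge n$. If $\{k:M_k>m\}$ has $r$ runs, the coefficients change sign at most $2r$ times. By Descartes' rule for power series \cite{Polya}, the number of zeros in $(0,1)$ is at most this number of sign changes. Thus $D_m$ passes from positive to negative at most $r$ times, and there are at most $r$ jumps. This gives $m_c<M$ when $m_c\ge2$. The case $m_c=0$ is trivial, and if $m_c=1$ then some $a_k$ is positive, so $M>1$.

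Finally, $b_{k+1}-b_k=(a_{k+1}-a_k)/k$ for $k\ge1$, which gives
\[
a_{k+1}b_k-a_kb_{k+1}=(a_{k+1}-a_k)\,\P(K\le k).
\]
So $M_k$ rises and falls with $a_k$; at the bottom of the support this is immediate from $M_k\ge1$. If $a_k$ is unimodal there is at most one run, and Theorem \ref{nest} supplies the jump.
\end{proof}

The sequence $a_k$ is unimodal for every log--concave distribution, including the gaussian, Poisson and exponential ones. It is also unimodal for power laws $p_k\propto k^{-\beta}$ with $\beta>2$, and it remains so after lower or upper cutoffs are imposed. The single--jump picture of \cite{Cohen} is thus proved for all these families.

\section{Realization of Trees}
Outside the unimodal class, Theorem \ref{nest} is the only restriction on the genealogy of the jumps.

\begin{theorem}\label{real}
Every finite rooted plane tree is the tree of jumps of some finitely supported distribution.
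\end{theorem}

The construction uses widely separated degree scales, an idea found in \cite{Janson}. On each scale it uses the profile $p_k\propto1/[k(k-1)]$, which appears as an extremal law in \cite{BGHJP}.

\begin{proof}
Put the root in generation $1$, and number the $r$ leaves from left to right. Let $e_{2i-1}$ be the generation of leaf $i$, and $e_{2i}$ that of the last common ancestor of leaves $i$ and $i+1$. The vertices of generation $m$ correspond, in order, to the runs of $\{i:e_i\ge m\}$. Descent corresponds to inclusion of runs.

Let $L$ be a large integer. For $1\le i\le2r-1$ put $x_i=L^{2(i-2r)}$ and $\alpha_i=e_i-\frac12$. The blocks
\[
B_i=\{k:\ 1/(Lx_i)<k\le L/x_i\}
\]
are adjacent and lie above $L$. Set $p_k=\alpha_i/[k(k-1)]$ on $B_i$, and place the remaining mass $1-O(1/L)$ at $k=0$. All limits below are for $L\to\infty$. We have $\kbar\to\infty$, so the root jump exists.

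Uniformly in $k\ge1$ we have $b_k\to1$. Thus $M_k=e_i+\frac12+o(1)$ on $B_i$, and $M_k=1$ off the blocks. By Theorem \ref{count}, the number of jumps at $m\ge2$ is at most the number of runs of $\{i:e_i\ge m\}$. Only finitely many $m$ remain to be considered.

Fix $m\ge2$ and take $x=\theta x_i$ with $0<\theta\le1$. Then $xT$ converges in law to a gamma variable, so $\P(T+1\in B_i)\to1$. By (\ref{slope}), $\Psi_m'(\theta x_i)\to\alpha_i/n$ boundedly. Integration gives, uniformly in $0\le\theta\le1$,
\begin{equation}
\Psi_m(\theta x_i)=x_i\Big[\frac{\theta\alpha_i}{n}+o(1)\Big],\qquad
R_m(\theta x_i)=1+x_i\Big[\theta\Big(1-\frac{\alpha_i}{n}\Big)+o(1)\Big]. \label{scale}
\end{equation}

If $e_i\ge m$, then $R_m<1$ on $[x_i/3,x_i]$, so this interval lies in one jump, which we call $I_{m,i}$. If $e_j<m$ and $i<j$, then $R_m(x_j)-1$ is at least a positive constant times $x_j$, whereas $\bar R_m(x_i)\le1/(1-x_i)=1+o(x_j)$. Different runs therefore give different jumps. By the upper bound, runs and jumps are in order--preserving bijection.

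If $e_i\ge m+1$, then (\ref{scale}) places $\Psi_{m+1}(x_i)$ between $\Psi_m(x_i/3)$ and $\Psi_m(x_i)$, because $1/(3n)<1/(n+1)<1/n$. The windows of $I_{m+1,i}$ and $I_{m,i}$ meet, so the second is the parent of the first. All jumps at $m=2$ descend from the root.
\end{proof}

\section{Comparison of Critical Quorum and Connectivity}
We now ask how closely $m_c$ measures $\kbar$ when the shape of $p_k$ is unknown. Put $\gamma_j=e^{-j}j^j/j!$. By Stirling's formula and the ratio of consecutive terms, $\gamma_j$ decreases, while $\sqrt j\,\gamma_j$ increases from $1/e$ to $1/\sqrt{2\pi}$ and is at least $e^{-1/(12j)}/\sqrt{2\pi}$.

\begin{theorem}\label{bounds}
For every distribution with mean $\kbar$ and standard deviation $\sigma$,
\begin{equation}
\kbar-\sqrt3\,\sigma-10\;\le\;m_c\;\le\;\kbar+\sigma^{4/3}+1. \label{two}
\end{equation}
Neither the coefficient $\sqrt3$ nor the exponent $4/3$ can be lowered, even at the cost of other constants. If only the mean is prescribed and $m\ge27$, a distribution with $m_c\ge m$ exists if and only if $\kbar>1/\gamma_{m-1}$.
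\end{theorem}

\begin{proof}
\emph{Upper bounds.} Let $m\ge2$. A degree $k>n$ contributes to $h_m$ the amount $p_k(k-n)\binom knx^n(1-x)^{k-n}$. This is largest at $x=n/k$, where it equals
\begin{equation}
p_k\,(k-n)\frac{\gamma_n\gamma_{k-n}}{\gamma_k}\;\le\;p_k\,\gamma_n\sqrt{k(k-n)}. \label{peak}
\end{equation}
A jump requires $\Psi_m+h_m>1$ somewhere, and hence
\begin{equation}
1<\sum_{k>n}p_k\Big[1+\gamma_n\sqrt{k(k-n)}\Big]. \label{nec}
\end{equation}

Suppose that $d=n-\kbar>0$, and write $k=n+j$. Since $\gamma_n\le0.4/\sqrt n$, $n\ge d$ and $j\ge1$, the bracket is at most
\[
1.4\sqrt j+0.4\frac{j}{\sqrt d}\le(0.7+0.1)\frac{(d+j)^2}{d^{3/2}}.
\]
As $d+j=k-\kbar$, (\ref{nec}) gives $d<\sigma^{4/3}$. This is the upper bound in (\ref{two}).

If $n\ge26$, then $n\gamma_n\ge2$. Using $\sqrt{k(k-n)}\le k-n/2$, the bracket is at most $\gamma_nk$, so a jump forces $\kbar\gamma_n>1$. Conversely, suppose $\kbar\gamma_n>1$, and put mass $\kbar/k$ at a large degree $k$ and the rest at $0$. By the left side of (\ref{peak}), $h_m(n/k)\to\kbar\gamma_n>1$ as $k\to\infty$, so there is a jump. With Theorem \ref{nest} this proves the last assertion.

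\emph{Lower bound.} Take $n=\max(m_c,2)$. There is no jump at $m=n+1$, so $R_m$ is nondecreasing. Put $j=\max(K-n,0)$ and $\nu=\E j\ge\kbar-n$. It suffices to show that $\nu\le\sqrt3\sigma+8$, so assume $\nu\ge8$.

Let $X$ be the $m$th smallest of $K$ independent uniform variables on $[0,1]$, with $X=1$ if $K<m$. Put $Y=1-X$ and $Z=Y/(1-Y)$. Given $K\ge m$, the variable $X$ has the beta law with parameters $m$ and $j$. Since $\Var j\le\sigma^2$,
\begin{equation}
A:=\E Z=\frac\nu n,\qquad \E Z^2=\frac{\E[j(j+1)]}{n(n-1)}\le\frac{\sigma^2+\nu^2+\nu}{n(n-1)}. \label{mom}
\end{equation}

Let $Y_0$ be uniform on $[0,1-e^{-2\lambda}]$, with $\lambda>0$ chosen so that $Z_0=Y_0/(1-Y_0)$ has mean $A$. The ratio $\P(Y<y)/y=R_m(1-y)$ is nonincreasing in $y$. Hence $\P(Y<y)-\P(Y_0<y)$ is first nonnegative and then nonpositive. The same holds for $\Delta(z)=\P(Z<z)-\P(Z_0<z)$, with a change at some $z_1$. The means agree, so $\int_0^\infty\Delta=0$, and the usual single--crossing argument \cite{Shaked} gives
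\[
\E Z^2-\E Z_0^2=2\int_0^\infty(z_1-z)\Delta(z)\,dz\ge0.
\]

Direct integration gives $1+A=\lambda+\lambda\coth\lambda$ and $\E(1+Z_0)^2=e^{2\lambda}$. Therefore
\[
\Var Z_0=(1+A)^2\Big(\frac{\sinh^2\lambda}{\lambda^2}-1\Big)\ge\frac{(1+A)^2\lambda^2}{3}.
\]
From $(1+A-\lambda)^2=\lambda^2\coth^2\lambda\le\lambda^2+1$ we get $2\lambda(1+A)\ge A(2+A)$. Thus $\Var Z_0\ge A^2(1+A)/3$, and $\E Z^2\ge A^2(4+A)/3$. Inserting (\ref{mom}),
\[
\sigma^2+\nu^2+\nu\ge\frac{\nu^2}{3}\Big(1-\frac1n\Big)\Big(4+\frac\nu n\Big)\ge\frac43\nu^2,
\]
where the last step uses $\nu\ge8$ and $n\ge2$. So $3\sigma^2\ge\nu^2-3\nu\ge(\nu-3)^2$, as required.

\emph{Sharpness.} Let $K$ be uniform on $L$ consecutive integers, the largest being $k_*\ge L^2$. Theorem \ref{count} gives
\[
m_c<1+\frac{k_*(k_*-1)}{k_*+L-1}=k_*-L+O(1)=\kbar-\sqrt3\,\sigma+O(1).
\]
For the other side, take integers $k_0\ge0$ and $d>9$. Put mass $3/\sqrt d$ at $k=k_0+2d$ and the rest at $k_0$, and let $n=k_0+d$. By the left side of (\ref{peak}), $h_m(n/k)\ge3\sqrt d\,\gamma_d\ge3/e>1$. Hence $m_c-\kbar>d-6\sqrt d$, while $\sigma^2\le12d^{3/2}$. As $d\to\infty$, $m_c-\kbar$ is at least a constant times $\sigma^{4/3}$.
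\end{proof}

In particular, $m_c/\kbar\to1$ along any sequence of distributions with $\kbar\to\infty$ and $\sigma=o(\kbar^{3/4})$. The last example with $k_0=d$ shows that this fails for $\sigma=O(\kbar^{3/4})$.

\section{Gaussian Connectivity}
For the distribution used in \cite{Cohen}, the bound $m_c<M$ is exact up to a constant. Let $p_k\propto\varphi(k)$ for $k\ge0$, where $\varphi(u)=\exp[-(u-\mu)^2/(2s^2)]$. Apart from truncation and discreteness, $\mu$ and $s$ are the mean and standard deviation.

\begin{theorem}\label{gauss}
Uniformly for $1\le s\le\mu$,
\begin{equation}
m_c=\frac{t^2}{t+\Lambda}+O(1),\qquad t=\frac{\mu+\sqrt{\mu^2+8s^2}}2,\qquad \Lambda=\frac1{\varphi(t)}\int_0^t\varphi(u)\,du. \label{closed}
\end{equation}
In particular,
\begin{equation}
m_c=\mu-\sqrt{\frac\pi2}\;s+\frac\pi2\,\frac{s^2}{\mu}+O\Big(1+\frac{s^3}{\mu^2}\Big). \label{series}
\end{equation}
\end{theorem}

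\begin{proof}
All implied constants are absolute. We have $t(t-\mu)=2s^2$ and $t\ge2s$, so $\mu\le t\le\mu+s$. For $k\ge2$,
\[
\log\frac{a_{k+1}}{a_k}=\log\frac{k+1}{k-1}-\frac{k+\frac12-\mu}{s^2}.
\]
The first term on the right lies between $2/k$ and $2/(k-1)$. So $a_k$ increases for $k\le t-\frac12$ and decreases for $k\ge t+1$, and its mode satisfies $t-\frac12<k_*<t+2$. Thus $k_*$ is of order $\mu$ and $|k_*-\mu|\le3s$. The normalization $\sum_k\varphi(k)$ is of order $s$, and $p_{k_*}$ is of order $1/s$.

By Theorem \ref{count},
\[
M=1+\frac{k_*(k_*-1)}{k_*+\Lambda_*},\qquad \Lambda_*=\sum_{0\le k<k_*}\frac{\varphi(k)}{\varphi(k_*)}.
\]
The sum of the $\varphi(k)$ equals $\int_0^t\varphi+O(1)$ and is $O(s)$. Also $\varphi(k_*)=\varphi(t)+O(1/s)$, and both values are bounded below. So $\Lambda_*=\Lambda+O(1)$. The partial derivatives of $t^2/(t+\Lambda)$ are bounded by $1$ in absolute value, whence $M=t^2/(t+\Lambda)+O(1)$. In particular $M$ is of order $\mu$. Since $m_c<M$, it remains to show $M-m_c=O(1)$.

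Take $m=\max(m_c,\lceil M/2\rceil)+1$, a quorum with no jump. It suffices to prove $M-m\le O(1)$: then either $M-m_c$ or $M$ itself is bounded. So assume $m<M$, which gives $n<k_*$. We have $\E(K-\mu)^2=O(s^2)$, so Theorem \ref{bounds} gives $m\ge\mu-O(s)$. Hence $|m-\mu|=O(s)$, and $n\ge M/2$ is of order $\mu$.

Use (\ref{rep}) at $x=n/k_*$. Then $\E T=k_*$ and $\Var T=k_*(k_*-n)/n=O(s)$.

We claim that the second differences of $w_k$ are $O(\mu/s^2)$, uniformly in $k\ge1$. For the term $n\P(K<k)$ they equal $n(p_k-p_{k-1})$, which has this order. For the other term put $z=(u-\mu)/s$. Then
\[
u(u-m)\varphi(u)=\mu s\Big(1+\frac s\mu z\Big)\Big(\frac{\mu-m}{s}+z\Big)e^{-z^2/2}.
\]
The polynomial in $z$ has bounded coefficients, so the second derivative in $u$ is $O(\mu/s)$. Dividing by the normalization proves the claim.

It follows that $w_k-C\mu s^{-2}(k-k_*)^2$ is concave for some constant $C$. Jensen's inequality gives
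\[
0\le nD_m(x)=\E[w_T]\le w_{k_*}+C\mu s^{-2}\Var T=-b_{k_*}(M-m)+O(\mu/s).
\]
Since $b_{k_*}\ge k_*p_{k_*}$ is at least a constant times $\mu/s$, we get $M-m=O(1)$. This proves (\ref{closed}).

Finally, with $\epsilon=s/\mu$,
\[
t=\mu[1+2\epsilon^2+O(\epsilon^4)],\qquad \Lambda=s\big[\sqrt{\pi/2}+2\epsilon+O(\epsilon^2)\big].
\]
Substituting in $t^2/(t+\Lambda)=t-\Lambda+\Lambda^2/t+O(\Lambda^3/t^2)$ gives (\ref{series}).
\end{proof}

A quadratic law in $s/\mu$ of the form (\ref{series}) was previously fitted to numerical solutions \cite{Renault,Fardet}. Theorem \ref{gauss} derives it, identifies its coefficients as $\sqrt{\pi/2}$ and $\pi/2$, and replaces it by a formula that also covers wide distributions.

\section{Discussion}
The loss of the collective response at a single critical quorum, the decrease of $g(m)$ and the increase of $\fs(m)$ hold for every distribution of finite mean. Observing them therefore does not favor a gaussian one. What can vary is the branching of the jumps, and Theorems \ref{nest} and \ref{real} describe exactly which patterns are possible.

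Nesting also gives a test with no fitted parameter. When there is one jump at each quorum, $g(m)/[1-\fs(m)]$ is the length of its window and cannot increase with $m$. A significant increase in data would rule out equation (\ref{fix}) for all these distributions at once.

The value of $m_c$ is a less robust observable. It tracks $\kbar$ for narrow distributions. For the gaussian parameters $\mu=50$ and $s=15$ of \cite{Cohen}, the leading term of (\ref{closed}) is about $38$. With no information on the width, an observed $m_c=60$ guarantees only $\kbar>1/\gamma_{59}\approx19.3$, since a few highly connected neurons suffice to sustain a small jump.

These results concern locally tree--like, excitatory networks with a common quorum. They do not cover metric loops \cite{Tlusty}, inhibition or disordered thresholds. We have not optimized the additive constant in (\ref{two}) or computed the one in (\ref{closed}). It would be interesting to know whether nesting survives inhibition, where the firing of a neuron depends on the order in which its inputs arrive.

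\end{document}
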